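\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\ant}{ant}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\barren}{barren}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\tilde{\mathcal{S}}_3}
\newcommand{\into}{\mathrel{{\ast}\!\!\rightarrow}}

\title{A short proof that parametrizing sets characterize\\ Markov equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

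\begin{document}
\maketitle

\begin{abstract}
Maximal ancestral graphs (MAGs) represent the conditional independences of
causal models with hidden variables, and two of them are \emph{Markov
equivalent} if they represent the same ones. Hu and Evans showed that this
happens exactly when the graphs have the same parametrizing set, a family of
vertex sets built from heads and tails. Their proof of sufficiency reduces it to
the discriminating path criterion of Spirtes and Richardson. We give a short
proof from the definitions that uses no earlier equivalence criterion. The
parametrizing set is closed under certain unions and certain deletions; applying
the first rule in one graph and the second in the other eliminates one vertex at
a time. The argument needs neither maximality nor ancestrality, so it covers all
acyclic directed mixed graphs (ADMGs) at once. We also prove the refinement to
sets of size at most three, and the extension to summary graphs.
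\end{abstract}

\section{INTRODUCTION}

A directed acyclic graph (DAG) encodes conditional independences through
d-separation. When some variables are hidden, the independences among the
remaining ones may not be those of any DAG. They can still be described by a
MAG, which has bidirected as well as directed edges and is read using
m-separation \citep{RS02}. Several MAGs may give the same independences, in
which case no independence test can tell them apart. It is therefore useful to
have an object that labels each equivalence class.

\citet{HE20} show that the \emph{parametrizing set} $\cS(\G)$ is such a label,
and that its members of size two and three are already enough. The hard
direction is that graphs with the same parametrizing set have the same
m-separations. They obtain it from a theorem of \citet{SR97}, so a complete proof
along their lines includes the proof of that theorem. The difficulty is that a
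path which is m-connecting in one graph can be blocked in an equivalent graph,
because the two graphs may disagree about both colliders and ancestors.

We avoid carrying paths from one graph to the other. Whether $a$ and $b$ are
m-connected given $C$ can be read from those members of $\cS(\G)$ that lie among
the ancestors of $C\cup\{a,b\}$. If two graphs share a parametrizing set, then
the only thing that can differ is this set of ancestors. We show that the
surplus ancestors can be discarded one by one without breaking the connection.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:main} reviews earlier
work and contains the whole proof of the main theorem. Section~\ref{sec:three}
proves the refinement to small sets, on which the main theorem does not depend.
Undirected edges are treated in the appendix.

\section{DEFINITIONS}\label{sec:def}

\subsection{Graphs}

An \emph{ADMG} $\G$ has a finite vertex set $\V$, directed ($\rightarrow$) and
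bidirected ($\leftrightarrow$) edges between distinct vertices, and no directed
cycle. We write $x\into y$ for an edge that is either $x\rightarrow y$ or
$x\leftrightarrow y$. For $W\subseteq\V$, the sets $\pa_\G(W)$ and $\an_\G(W)$
consist of the parents and the ancestors of vertices in $W$. Every vertex counts
as its own ancestor and descendant; its other descendants are called
\emph{proper}. The \emph{district} $\dis_W(v)$ consists of $v\in W$ and the
vertices joined to it by bidirected paths in $W$. The subscript $\G$ is dropped
when only one graph is involved.

\subsection{Separation Criterion}

A \emph{walk} is a sequence of vertices with a specified edge between each
consecutive pair, and a \emph{path} is a walk with no repeated vertex. A walk is
\emph{inside} $W$ if all its vertices are in $W$. It is \emph{into} its last
vertex if its last edge has an arrowhead there. A nonendpoint occurrence of a
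vertex is a \emph{collider} if both of its edges on the walk have arrowheads at
it, and a \emph{noncollider} otherwise. A \emph{collider walk} is one with no
noncolliders, such as a single edge. By cutting out closed subwalks, a collider
walk between distinct vertices can be reduced to a collider path between them.

\begin{definition}
Let $a,b$ be distinct vertices outside $C\subseteq\V$. A path from $a$ to $b$ is
\emph{m-connecting} given $C$ if its noncolliders are outside $C$ and its
colliders are in $\an(C)$. We call $a,b$ \emph{m-connected} given $C$ if there is
such a path, and \emph{m-separated} by $C$ if not. Two graphs on $\V$ are
\emph{Markov equivalent} if they have the same m-separations.
\end{definition}

Two sets are m-separated when each vertex of one is m-separated from each vertex
of the other, so nothing is lost by considering single vertices.

\subsection{MAGs}

An ADMG is \emph{ancestral} if $x\into y$ implies $y\notin\an(x)$, and
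\emph{maximal} if any two nonadjacent vertices are m-separated by some set. A
\emph{MAG} is an ADMG with both properties. It has at most one edge between any
two vertices, so its walks can be written as sequences of vertices.

\subsection{Heads and Tails}

Let $\barren(W)$ be the set of vertices of $W$ with no proper descendant in $W$.
Acyclicity gives $W\subseteq\an(\barren(W))$. It also shows that a vertex of
$\barren(W)$ has no child in $\an(W)$, and so
\begin{equation}\label{eq:barren}
\text{every walk inside $\an(W)$ from another vertex to $v\in\barren(W)$ is into $v$.}
\end{equation}
Following \citet{R09}, a nonempty set $H$ is a \emph{head} if $\barren(H)=H$ and
$H$ is contained in a single district $D=\dis_{\an(H)}(h)$. In that case
$\tail(H)=(D\setminus H)\cup\pa(D)$.

\begin{definition}[\citealp{HE20}]
The \emph{parametrizing set} of $\G$ is
\[
\cS(\G)=\{H\cup A : H \text{ is a head},\ A\subseteq\tail(H)\}.
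\]
Its members of size two or three form $\cS_3(\G)$. The members of $\cS_3(\G)$
that contain exactly one or two adjacent pairs form $\tS(\G)$.
\end{definition}

In the definition of $\tS$, a pair counts as adjacent when no set m-separates it.
For MAGs this is ordinary adjacency.

\section{MARKOV EQUIVALENCE}\label{sec:main}

\subsection{Previous Work}

The proof of \citet{HE20} rests on the following result of \citet{SR97}. We
state it for comparison only.

\begin{theorem}\label{thm:SR}
Two MAGs are Markov equivalent exactly when they agree on adjacencies, on
unshielded colliders, and on the collider status of the discriminated vertex of
each path that is discriminating in both.
\end{theorem}

Hu and Evans show that $\cS$ determines these three features. They then pass to
ADMGs by proving that projection onto a MAG preserves heads and tails. Other
criteria for MAGs use minimal collider paths \citep{ZZL05} or colliders with
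order \citep{ARS09}, and \citet{WBL22} give one that can be tested in cubic time.
More recently, \citet{YM25} adapt the proof of Theorem~\ref{thm:SR} to
$\sigma$-MAGs, and \citet{MS26} extend the criterion of \citet{ZZL05} to
separable graphs.

The members of $\cS(\G)$ also appear as the m-connecting sets of \citet{ACRS22}
and the $ac$-connected subsets of \citet{LI24}. The latter authors state the
equivalence criterion as a corollary of an entropy decomposition. Recovering
independences from such a decomposition is delicate, since the corresponding
imset does not always define the model \citep{HE22}. Our proof involves no
distributions.

Two of our ingredients are known, and we prove them for completeness.
Proposition~\ref{prop:collider} is implicit in the proof of Proposition 3.3 of
\citet{HE20}, and is noted by \citet{LI24}. Proposition~\ref{prop:link} restates
the augmentation criterion for m-separation \citep{RS02,R03} in terms of $\cS$,
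and its proof is the usual rerouting argument. The necessity half of the theorem
follows Hu and Evans. What we add is the proof of sufficiency from the two rules
in Lemma~\ref{lem:rules}. It is related in spirit to the elimination of
simplicial vertices from undirected graphs, and of \emph{removable} variables in
recursive causal discovery \citep{MEAK24}.

\subsection{Markov Equivalence Of MAGs And ADMGs}

The following statements are Theorem 3.2 and Corollary 3.2.1 of \citet{HE20},
combined with their extensions to ADMGs.

\begin{theorem}\label{thm:main}
Two ADMGs $\G_1,\G_2$ on the same vertex set, and in particular two MAGs, are
Markov equivalent if and only if $\cS(\G_1)=\cS(\G_2)$.
\end{theorem}

\begin{corollary}\label{cor:three}
Markov equivalence of $\G_1$ and $\G_2$ is also equivalent to
$\cS_3(\G_1)=\cS_3(\G_2)$, and to $\tS(\G_1)=\tS(\G_2)$.
\end{corollary}

The corollary is proved in Section~\ref{sec:three}. For the theorem we need three
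facts about a single ADMG $\G$, whose parametrizing set we denote by $\cS$.

\begin{proposition}\label{prop:collider}
A nonempty set $S$ is in $\cS$ if and only if every two of its vertices are
joined by a collider path inside $\an(S)$.
\end{proposition}

\begin{proof}
($\Rightarrow$) We have $S\subseteq D\cup\pa(D)\subseteq\an(S)$, where $D$ is the
district of the head. Any two vertices of $D\cup\pa(D)$ are joined by a collider
walk through $D$.

($\Leftarrow$) Put $H=\barren(S)$, so that $\an(H)=\an(S)$. Fix $h\in H$ and let
$D=\dis_{\an(H)}(h)$. By \eqref{eq:barren}, the collider path from another vertex
$s\in S$ to $h$ is into $h$, so it consists of an edge $s\into\cdot$ followed by
zero or more bidirected edges. Hence $s\in D\cup\pa(D)$. If $s\in H$ then the
first edge is bidirected too, again by \eqref{eq:barren}, and $s\in D$. Thus $H$
is a head and $S\setminus H\subseteq\tail(H)$.
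\end{proof}

In particular, $\cS$ contains all singletons and the vertex set of every collider
path.

\begin{lemma}\label{lem:rules}
The family $\cS$ obeys the following rules.
\begin{description}
\item[Deletion.] If $S\in\cS$ and $v\in S$ has a proper descendant in $S$, then
$S\setminus\{v\}\in\cS$.
\item[Union.] If $v\in\barren(B)$, then
$N=\bigcup\{S\in\cS : v\in S\subseteq B\}$ is in $\cS$.
\end{description}
\end{lemma}

\begin{proof}
Both follow from Proposition~\ref{prop:collider}. For deletion, note that
$\an(S\setminus\{v\})=\an(S)$. For union, each vertex of $N\setminus\{v\}$ has a
collider path to $v$ inside $\an(N)$. By \eqref{eq:barren} these paths are into
$v$, so any two of them join to form a collider walk.
\end{proof}

For $B\subseteq\V$, write $x\sim_B y$ if $\{x,y\}\subseteq S\subseteq B$ for some
$S\in\cS$. Say that $B$ \emph{links $a$ to $b$ given $C$} if there is a chain
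\[
a=x_0\sim_B x_1\sim_B\cdots\sim_B x_k=b \qquad\text{with every } x_i\notin C.
\]
We may always take the $x_i$ to be distinct. This property depends on the graph
only through $\cS$, and it persists when $B$ is enlarged.

\begin{proposition}\label{prop:link}
Let $a,b$ be distinct vertices outside $C$, and let $Z=C\cup\{a,b\}$. Then $a,b$
are m-connected given $C$ if and only if $\an(Z)$ links $a$ to $b$ given $C$.
\end{proposition}

\begin{proof}
($\Rightarrow$) An m-connecting path is inside $\an(Z)$, since each of its
vertices is an ancestor of a collider or an endpoint. Cut it at its noncolliders.
The pieces are collider paths, so their vertex sets are in $\cS$ and their ends
form the required chain.

($\Leftarrow$) Join consecutive vertices of the chain by collider paths, using
Proposition~\ref{prop:collider}. This gives a walk from $a$ to $b$ inside
$\an(Z)$ with no noncollider in $C$. Among all such walks take one with the
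fewest colliders and, subject to that, the fewest edges.

Suppose a vertex $x$ occurs twice, and cut out the part between the two
occurrences. If $x$ is now a noncollider, then so was one of these occurrences,
and $x\notin C$. If $x$ is now a collider, then so was the first occurrence or a
vertex between the two, as otherwise we removed a closed directed walk. We have
shortened the walk without raising the number of colliders, a contradiction. So
the walk is a path.

Suppose a collider $q$ is not in $\an(C)$. Then it is an ancestor of an endpoint,
say $a$, by a directed path that avoids $C$. Using this directed path in place of
the part between $a$ and $q$ lowers the number of colliders, again a
contradiction. So the path is m-connecting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
($\Rightarrow$) It is enough to show that, for nonempty $S$,
\begin{equation}\label{eq:sep}
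S\in\cS \iff \text{no two vertices $a,b\in S$ are m-separated by any
$C\supseteq S\setminus\{a,b\}$.}
\end{equation}
If $S\in\cS$, apply Proposition~\ref{prop:link} to the one-step chain from $a$ to
$b$. Conversely, take $C=\an(S)\setminus\{a,b\}$. A path m-connecting $a$ and $b$
given $C$ is inside $\an(S)$, so its nonendpoints are in $C$ and must be
colliders. Now apply Proposition~\ref{prop:collider}.

($\Leftarrow$) Let $\cS=\cS(\G_1)=\cS(\G_2)$. Suppose that $a,b$ are m-connected
given $C$ in $\G_1$, and put $Z=C\cup\{a,b\}$. Choose a minimal set
$B\supseteq Z$ such that
\begin{itemize}
\item[(i)] $B$ links $a$ to $b$ given $C$;
\item[(ii)] each $x\in B\setminus Z$ has a proper descendant $y$ in $\G_1$ with
$x\sim_B y$.
\end{itemize}
Such sets exist: $\an_{\G_1}(Z)$ satisfies (i) by Proposition~\ref{prop:link},
and (ii) with $y$ a child of $x$.

Suppose there is a vertex $v\in\barren_{\G_2}(B)\setminus Z$, and let
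$N=\{x : x\sim_B v\}$. The union rule \emph{in $\G_2$} gives $N\in\cS$. By (ii),
the deletion rule \emph{in $\G_1$} then gives $N\setminus\{v\}\in\cS$. Every
member of $\cS$ contained in $B$ either omits $v$ or is a subset of $N$. Hence,
for $x,y\neq v$,
\begin{equation}\label{eq:skip}
x\sim_B y \quad\text{or}\quad x\sim_B v\sim_B y
\qquad\Longrightarrow\qquad x\sim_{B\setminus\{v\}}y .
\end{equation}
So $B\setminus\{v\}$ satisfies (i), since we can omit $v$ from the chain. It also
satisfies (ii), since a vertex whose chosen descendant was $v$ can use the one
chosen for $v$. This contradicts minimality.

Therefore $\barren_{\G_2}(B)\subseteq Z$, and so $B\subseteq\an_{\G_2}(Z)$. By
(i) and Proposition~\ref{prop:link}, $a$ and $b$ are m-connected given $C$ in
$\G_2$. Exchanging the two graphs completes the proof.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[rv/.style={circle,draw,thick,minimum size=6mm,inner sep=0.8mm},>=stealth]
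\begin{scope}
\node[rv] (1) at (0,0) {$1$};
\node[rv] (2) at (3,0) {$2$};
\node[rv] (3) at (1.5,0.9) {$3$};
\node[rv] (4) at (1.5,-0.9) {$4$};
\draw[<->,very thick,red] (1)--(3);
\draw[<->,very thick,red] (2)--(3);
\draw[<->,very thick,red] (1)--(4);
\draw[<->,very thick,red] (2)--(4);
\draw[->,very thick,blue] (3)--(4);
\node at (1.5,-1.7) {$\G_1$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\node[rv] (1) at (0,0) {$1$};
\node[rv] (2) at (3,0) {$2$};
\node[rv] (3) at (1.5,0.9) {$3$};
\node[rv] (4) at (1.5,-0.9) {$4$};
\draw[->,very thick,blue] (1)--(3);
\draw[->,very thick,blue] (2)--(3);
\draw[->,very thick,blue] (1)--(4);
\draw[->,very thick,blue] (2)--(4);
\draw[->,very thick,blue] (4)--(3);
\node at (1.5,-1.7) {$\G_2$};
\end{scope}
\end{tikzpicture}
\caption{Two MAGs whose parametrizing set consists of all nonempty sets except
$\{1,2\}$.}
\label{fig:ex}
\end{figure}

Figure~\ref{fig:ex} illustrates one elimination. Given $C=\{4\}$, the path
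$\langle 1,3,2\rangle$ is m-connecting in $\G_1$ but blocked in $\G_2$. The
vertex $v=3$ is childless in $\G_2$, so $N=\{1,2,3,4\}$ is in $\cS$. It is a
parent of $4$ in $\G_1$, so $\{1,2,4\}$ is in $\cS$. This last set lies within
$\an_{\G_2}(Z)$ and links $1$ to $2$.

\section{SETS OF SIZE AT MOST THREE}\label{sec:three}

To prove Corollary~\ref{cor:three} we show that, for MAGs, $\tS$ determines which
pairs are joined by collider paths inside each set, and that this in turn
determines $\cS$. By \eqref{eq:sep}, a pair belongs to $\cS$ exactly when it is
adjacent.

A \emph{shortening} of a collider path is a collider path with the same endpoints
whose vertices form a proper subsequence. As in \citet{ZZL05}, a collider path is
\emph{minimal} if it has no shortening. The next lemma is the backward search
that is commonly used to find discriminating paths \citep{SR97,ARS09}.

\begin{lemma}\label{lem:bypass}
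In a MAG, let $\langle x_0,\dots,x_m\rangle$ be a collider path with $m\geq1$,
and let $x_m\rightarrow w$ with $w\notin\an(x_{m-1})$. Suppose that each
$x_i\neq w$ is joined to $w$ by a collider path inside $\{x_i,\dots,x_m,w\}$.
Then $\langle x_0,\dots,x_i,w\rangle$ is a collider walk into $w$ for some $i<m$.
\end{lemma}

\begin{proof}
Let $i$ be the largest index with $x_i\notin\pa(w)$, or $0$ if there is none.
Then $w\notin\an(x_i)$: this is assumed if $i=m-1$, and otherwise follows from
$x_i\into x_{i+1}\rightarrow w$ and ancestrality. A parent of $w$ cannot be the
last collider on a collider path to $w$, so the assumed path from $x_i$ to $w$ is
a single edge. This edge must be $x_i\into w$, and it is bidirected if $i>0$.
\end{proof}

\begin{proposition}\label{prop:triples}
If two MAGs satisfy $\tS(\G_1)=\tS(\G_2)$, then every minimal collider path of
either graph is a collider path of the other.
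\end{proposition}

\begin{proof}
The graphs have the same adjacencies. Take a shortest counterexample $\pi$ over
both graphs, say a minimal collider path of $\G_1$. Let $W$ be its vertex set and
$a,b$ its endpoints, which are nonadjacent. Write $\pi(x,y)$ for the segment from
$x$ to $y$. Every collider path is minimal or has a minimal shortening, so the
choice of $\pi$ implies:
\begin{itemize}
\item[(A)] no subsequence of $\pi$ is a collider path from $a$ to $b$ in $\G_2$;
\item[(B)] each proper segment $\pi(x,y)$ has a subsequence that is a collider
path from $x$ to $y$ in $\G_2$.
\end{itemize}

\emph{Step 1: $W\subseteq\an_{\G_2}(\{a,b\})$.} Otherwise $\barren_{\G_2}(W)$
contains a nonendpoint $v$. The paths that (B) gives for $\pi(a,v)$ and
$\pi(v,b)$ both have arrowheads at $v$, and joining them contradicts (A).

\emph{Step 2: some triple $\{a,b,c\}$ is in $\cS(\G_1)\setminus\cS(\G_2)$.} Since
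$\{a,b\}\notin\cS(\G_1)$, the path $\pi$ is not inside $\an_{\G_1}(\{a,b\})$. So
$\barren_{\G_1}(W)$ contains a nonendpoint $c$. A shortening of $\pi(a,c)$ or
$\pi(c,b)$ in $\G_1$ would have an arrowhead at $c$, and would therefore shorten
$\pi$. Thus both segments are minimal, and hence are collider paths in $\G_2$. It
follows that $c$ is the only noncollider of $\pi$ in $\G_2$. This determines $c$
uniquely, so $\barren_{\G_1}(W)\subseteq\{a,b,c\}$, and
Proposition~\ref{prop:collider} gives $\{a,b,c\}\in\cS(\G_1)$. If this triple
were in $\cS(\G_2)$, then Step 1 and the deletion rule would put the nonadjacent
pair $\{a,b\}$ in $\cS(\G_2)$.

\emph{Step 3: $c$ is adjacent to $a$ or $b$.} Otherwise both neighbours of $c$ on
$\pi$ are nonendpoints, and so are colliders in $\G_2$. In $\G_2$ one of them,
$w$, is a child of $c$ and not an ancestor of the other. This follows from
acyclicity if both are children of $c$, and from ancestrality if only one is. By
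symmetry assume that $w$ lies between $c$ and $b$. By (B), Lemma~\ref{lem:bypass}
applies in $\G_2$ to $\pi(a,c)$ and $w$. The resulting walk, followed by
$\pi(w,b)$, contradicts (A).

Steps 2 and 3 give $\{a,b,c\}\in\tS(\G_1)\setminus\tS(\G_2)$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:paths}
Let $\G_1,\G_2$ be MAGs in which, for every $W\subseteq\V$, the same pairs are
joined by collider paths inside $W$. Then $\cS(\G_1)=\cS(\G_2)$.
\end{proposition}

\begin{proof}
Let $S\in\cS(\G_1)$. Choose a minimal set $B\supseteq S$ such that, in $\G_1$,
\begin{itemize}
\item[(a)] every two vertices of $S$ are joined by a collider path inside $B$;
\item[(b)] every vertex of $B\setminus S$ has a directed path to $S$ inside $B$.
\end{itemize}
The set $\an_{\G_1}(S)$ has both properties, so $B$ exists. By hypothesis (a)
holds in $\G_2$ too, and it suffices to show that $B\subseteq\an_{\G_2}(S)$. If
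not, take $v\in\barren_{\G_2}(B)\setminus S$.

In $\G_1$, let $w\in B$ be any child of $v$, and let
$\langle x_0,\dots,x_m\rangle$ be any collider path inside $B$ that is into
$x_m=v$. We check that Lemma~\ref{lem:bypass} applies. Ancestrality gives
$w\notin\an_{\G_1}(x_{m-1})$. For $i<m$, the graph $\G_2$ has a collider path from
$x_i$ to $v$ inside $\{x_i,\dots,x_m\}$, and an edge between $w$ and $v$. Both
have arrowheads at $v$. So if $x_i\neq w$, these two vertices are joined by a
collider path inside $\{x_i,\dots,x_m,w\}$ in $\G_2$, and hence in $\G_1$.

The lemma therefore gives a collider walk of $\G_1$ from $x_0$ into $w$ inside
$B\setminus\{v\}$. Fix one child $w$, which exists by (b), and apply this to both
halves of any path in (a) that passes through $v$. Joining the two walks at $w$
shows that $B\setminus\{v\}$ satisfies (a). The case $m=1$ shows that whenever
$u\rightarrow v\rightarrow w$ inside $B$ we have $u\into w$, and then
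$u\rightarrow w$ by ancestrality. So $B\setminus\{v\}$ satisfies (b) as well,
contradicting minimality. Hence $\cS(\G_1)\subseteq\cS(\G_2)$, and symmetry gives
equality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
The family $\cS$ determines $\cS_3$, which determines the adjacencies and hence
$\tS$. For MAGs, Propositions~\ref{prop:triples} and~\ref{prop:paths} show that
$\tS$ determines $\cS$, so the result follows from Theorem~\ref{thm:main}.

For general ADMGs we use the fact that the m-separations among any subset of the
vertices of an ancestral graph are exactly those of some MAG on that subset
\citep[Section~4]{RS02}; this MAG has no undirected edges if the original graph
has none. Replacing each bidirected edge by a hidden common parent then shows that
every ADMG is Markov equivalent to a MAG. By Theorem~\ref{thm:main}, passing to
this MAG leaves $\cS$, $\cS_3$ and $\tS$ unchanged.
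\end{proof}

\appendix
\section{Extension to Summary Graphs and MAGs with Undirected Edges}

Following \citet{HE20}, a \emph{summary graph} is an ADMG with undirected edges
added between vertices that have no arrowhead pointing at them. It is a MAG if it
is also ancestral and maximal. Let $U$ be the set of endpoints of undirected
edges. Heads are required to avoid $U$, and $\cS$ now also contains the nonempty
complete subsets of $U$. Theorem~\ref{thm:main} and Corollary~\ref{cor:three}
hold for these graphs, with the following changes to the proofs.

Let $\ant(W)$ consist of the vertices from which $W$ can be reached along zero or
more undirected edges and forward directed edges. Such a path cannot enter $U$
from outside, so $\ant(W)\setminus U\subseteq\an(W)$. In particular, a collider in
$\ant(W)$ is in $\an(W)$. Statement \eqref{eq:barren} holds whenever $v\notin U$.

\subsection{Facts About One Graph}

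Proposition~\ref{prop:collider} holds as stated. If $S\subseteq U$ then
$\an(S)=S$, and both conditions say that $S$ is complete. Otherwise, a collider
path inside $\an(S)$ from $u\in S\cap U$ to a vertex of $S\setminus U$ must begin
with $u\rightarrow$. So $\barren(S)$ avoids $U$ and the earlier proof applies.

The union rule holds for $v\notin U$. The deletion rule holds whenever
$v\in\ant(S\setminus\{v\})$: either $S$ is a complete subset of $U$, or
$\barren(S)$ avoids $U$ and so cannot contain $v$. Proposition~\ref{prop:link}
holds with $\ant(Z)$ in place of $\an(Z)$, by the same proof. For
\eqref{eq:sep}, take $C=\ant(S)\setminus\{a,b\}$.

The one new point is that the eliminated vertex must be chosen outside $U$.

\begin{lemma}\label{lem:choice}
Let $A=\ant(A)$, and suppose that some $T\in\cS$ with $T\subseteq B$ meets both
$A$ and its complement. Then $\barren(B)$ contains a vertex outside $A\cup U$.
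\end{lemma}

\begin{proof}
A complete subset of $U$ that meets $A$ is contained in $A$. So $T$ comes from a
head $H$, and $T\subseteq\an(H)$ shows that some $h\in H$ is outside $A$. Any
descendant of $h$ in $\barren(B)$ will do.
\end{proof}

\subsection{The Theorem And The Corollary}

In the proof of Theorem~\ref{thm:main}, replace (ii) by the condition that each
$x\in B\setminus Z$ starts a chain of distinct vertices
$x=y_0\sim_B\cdots\sim_B y_r\in Z$ with $y_{i}\in\ant_{\G_1}(y_{i+1})$ for all
$i<r$. The set $\ant_{\G_1}(Z)$ satisfies both conditions. If a minimal $B$ is not
contained in $A=\ant_{\G_2}(Z)$, then some step of such a chain crosses into $A$,
and Lemma~\ref{lem:choice} in $\G_2$ supplies $v$. The two rules give
\eqref{eq:skip} as before. So $v$ can be omitted from all the chains, a
contradiction.

Lemma~\ref{lem:bypass} is unchanged, because $w$ has a parent and so is not in
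$U$. In Proposition~\ref{prop:triples}, Step 1 becomes
$W\subseteq\ant_{\G_2}(\{a,b\})$, with $v$ supplied by Lemma~\ref{lem:choice}
applied to an edge of $\pi$. Steps 2 and 3 are unchanged: in Step 2 the vertex $c$
is a collider in $\G_1$, and in Step 3 its neighbours are colliders in $\G_2$, so
they meet no undirected edges in those graphs. In Proposition~\ref{prop:paths} it
suffices to show that $B\subseteq\ant_{\G_2}(S)$, and $v$ is supplied by
Lemma~\ref{lem:choice} applied to an edge of a path in (b). Finally, the result of
\citet{RS02} quoted in the proof of Corollary~\ref{cor:three} allows undirected
edges, so that proof also covers summary graphs.

\end{document}
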